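\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ket}[1]{\left|#1\right>}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Op}{\mathrm{Op}}
\begin{document}

\title{Long-lived vortex tunneling at a magic population imbalance
in linearly coupled Bose-Hubbard rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lifetime of the coherent exchange of two vortices between linearly
coupled Bose-Hubbard rings is obtained analytically for weak interaction and
large particle number $N$. The fully imbalanced and the balanced
configurations studied earlier dephase after a number of Rabi periods of order
$N^{1/2}/\Lambda$, where $\Lambda$ is the interaction parameter. We show that
at small $\Lambda$ the dephasing rate depends on the initial imbalance $z$
through the factor $(1-9z^2)/(1+3z^2)$, which vanishes for a population ratio
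of $2:1$. At this ratio the chiral current oscillates for a number of periods
of order $N^{3/2}/\Lambda$, and we find its limiting envelope. The gain, of
order $N$, requires no driving, squeezing or change of the Hamiltonian. It
persists at fixed small $\Lambda$, for a slightly shifted initial state, when
the intra-ring hopping is sufficiently strong. The results are derived from
the full lattice Hamiltonian, with errors controlled up to the dephasing time.
\end{abstract}
\maketitle

\section{Introduction}

An atomtronic circuit that stores information in persistent currents needs a
way to move circulation coherently from one loop to another~\cite{review}. Two
tunnel-coupled rings are the simplest device of this kind, and a natural
figure of merit is the number of transfers that they complete before the
interactions wash out the signal.

Circulation transfer and its instabilities have been studied within mean-field
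theory in stacked rings~\cite{lesanovsky,brand,oliinyk,nicolau}, coplanar
rings~\cite{bland} and spinor condensates~\cite{gallemi}, and within
Bogoliubov theory in ring ladders~\cite{richaud}. Escriv\`a, Mu\~noz Mateo,
Guilleumas and Juli\'a-D\'iaz~\cite{escriva} followed the many-body evolution
numerically for up to 24 atoms. At low interaction they found coherent vortex
oscillations that end in fragmentation, with little difference between a fully
imbalanced vortex and a balanced fractional vortex. For rings joined by a
single link, Refs.~\cite{po22,po26} examined balanced populations. The recent
Ref.~\cite{po26} separates the weakly interacting mode-exchange regime, which
is the one considered here, from a slower collective transfer at strong
interaction.

The damping at weak interaction is the quantum collapse familiar from bosonic
Josephson junctions. At fixed mean-field coupling it takes a number of periods
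of order $\sqrt N$~\cite{milburn,veksler}. Known ways of delaying such
dephasing include number squeezing~\cite{jo}, modulation of the scattering
length~\cite{lozada}, and mixtures with nearly equal coupling
constants~\cite{sinatra}.

The present work shows that in the double ring it is enough to choose the
populations. With twice as many atoms in one vortex as in the other, the
coherence time grows from order $N^{1/2}$ to order $N^{3/2}$. Several
ingredients are known. The effective model is a two-species
junction~\cite{mazzarella,tichy}. The factor of two between cross- and
self-interaction also underlies Kerr compensation in fiber
gyroscopes~\cite{bergh}. Slow dephasing at a stationary point of an
oscillation frequency is a zero-dispersion phenomenon~\cite{soskin}. Our
method adapts the quantum normal form at a stable periodic
orbit~\cite{guillemin}, which was applied to wave packets in
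Ref.~\cite{paul}. To our knowledge the magic imbalance, the $N^{3/2}$ lifetime
of the vortex exchange, and its envelope are new.

Section~\ref{sec2} introduces the model and reduces it to two spins.
Section~\ref{sec3} states and derives the results, and Sect.~\ref{sec4}
discusses their scope. The error estimates are proved in two appendices.

\section{Theoretical model}
\label{sec2}

We set $\hbar=1$ and use the Hamiltonian of Ref.~\cite{escriva} for $N$ bosons
in two rings $j=\uparrow,\downarrow$ of $M$ sites each,
\begin{equation}
\hat{\cal H}=\sum_{l=0}^{M-1}\Big[-J\sum_j(\hat a^\dagger_{l,j}\hat a_{l+1,j}
+{\rm h.c.})-J_\perp(\hat a^\dagger_{l,\uparrow}\hat a_{l,\downarrow}
+{\rm h.c.})+\frac U2\sum_j\hat n_{l,j}(\hat n_{l,j}-1)\Big],
\label{H}
\end{equation}
with $J,J_\perp,U>0$. The Rabi period is $t_R=\pi/J_\perp$, and
$\tilde t=2J_\perp t$. The interaction is compared with the two hoppings
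through
\begin{equation}
\Lambda=\frac{(N-1)U}{2MJ_\perp},\qquad \eta=\frac{NU}{MJ}.
\end{equation}

\subsubsection{Fractional vortices with unequal populations}

The operator $\hat\Psi^\dagger_{k,j}=M^{-1/2}\sum_le^{2\pi ikl/M}
\hat a^\dagger_{l,j}$ creates an atom of charge $k$ (modulo $M$) and kinetic
energy $\epsilon_k=-2J\cos(2\pi k/M)$ in ring $j$. Our initial states are
products of two condensates with $N_1+N_2=N$,
\begin{equation}
\Ket{\Psi_0}=\frac{(\cos\alpha_1\hat\Psi^\dagger_{q,\uparrow}
+\sin\alpha_1\hat\Psi^\dagger_{q,\downarrow})^{N_1}
(\sin\alpha_2\hat\Psi^\dagger_{q',\uparrow}
+\cos\alpha_2\hat\Psi^\dagger_{q',\downarrow})^{N_2}}{\sqrt{N_1!\,N_2!}}
\Ket{\rm vac}.
\label{init}
\end{equation}
For $\alpha_1=\alpha_2=0$ each vortex lies in its own ring. The cases $N_2=0$
and $N_1=N_2$ are then configurations A and B of Ref.~\cite{escriva}.

Each charge defines a spin, with
$\hat S^x+i\hat S^y=\hat\Psi^\dagger_{k,\uparrow}\hat\Psi_{k,\downarrow}$ and
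$\hat S^z$ equal to half the population difference of these two modes. We
label the spins of $q$ and $q'$ by $\nu=1,2$. The operator
$\hat S^+_\nu=\hat S^z_\nu-i\hat S^y_\nu$ raises $\hat S^x_\nu$. The transfer
is measured by the amplitudes
\begin{equation}
A_1(t)=\frac2{N_1}\langle\hat S_1^+\rangle,\qquad
A_2(t)=-\frac2{N_2}\langle\hat S_2^+\rangle ,
\end{equation}
which equal $e^{-i\tilde t}$ for $U=0$ and $\alpha_\nu=0$. When the other
charges hold $o(N)$ atoms, as will always be the case below, the chiral
current (the difference of the two ring currents) is
\begin{equation}
\langle\hat L_{\rm chi}\rangle=2J\Big[N_1\sin\frac{2\pi q}{M}\,{\rm Re}A_1
-N_2\sin\frac{2\pi q'}{M}\,{\rm Re}A_2\Big]+o(JN).
\end{equation}
We define the coherence time $t_c$ as the first time at which $|A_1|=1/2$.

We take $N\to\infty$ with $M,q,q'$ fixed, and make two assumptions that
exclude resonant collisions.
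\begin{itemize}
\item[(i)] Either $\{q,q'\}=\{1,0\}$, which is the half vortex, with $M\ge3$
and $M\neq4$; or $M$ is an odd prime and $q'\neq\pm q$.
\item[(ii)] The ratio $J_\perp/J$ either tends to zero, or is fixed and
different from the finitely many numbers $|\Delta|/4J$ and $|\Delta|/8J$. Here
$\Delta\ne0$ is any difference between two sums of four energies $\epsilon_k$.
\end{itemize}
The settings $M=3$ and $J/J_\perp=1$ or $10$ of Ref.~\cite{escriva} are
allowed. It is convenient to use $\cN=N+2$ and
\begin{equation}
h=\frac2\cN,\qquad \zeta=\frac{N_1-N_2}{\cN},\qquad
g=\frac{\cN U}{8MJ_\perp}\simeq\frac\Lambda4,\qquad
\tau=\frac{g\tilde t}{\cN^{3/2}}\simeq\frac{\pi\Lambda}{2N^{3/2}}\frac t{t_R}.
\label{scales}
\end{equation}
For $\alpha_\nu=0$, $\zeta$ is the initial population imbalance up to
$O(1/N)$.

\subsubsection{Reduction to two spins}

Let $\cS$ be the space with exactly $N_1$ atoms of charge $q$ and $N_2$ of
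charge $q'$. Projected on $\cS$, the interaction is
\begin{equation}
\frac U{2M}\sum_j\big[\hat n_{q,j}(\hat n_{q,j}-1)
+\hat n_{q',j}(\hat n_{q',j}-1)+4\hat n_{q,j}\hat n_{q',j}\big]
=\frac UM\big[(\hat S_1^z)^2+(\hat S_2^z)^2+4\hat S_1^z\hat S_2^z\big]
+{\rm const},
\label{proj}
\end{equation}
where $\hat n_{q,j}$ and $\hat n_{q',j}$ count the atoms in the vortex modes.
Collisions that leave $\cS$ are removed in Appendix~\ref{appA} by a unitary
operator $\hat D$. In terms of
$(\hat x_\nu,\hat y_\nu,\hat z_\nu)=h\hat{\mathbf S}_\nu$, the remaining
evolution is $ih\partial_{\tilde t}\Psi=\hat\sH\Psi$, with
\begin{equation}
\hat\sH=-\hat x_1-\hat x_2+g\big[2(\hat z_1^2+\hat z_2^2+4\hat z_1\hat z_2)
+\hat W_b\big].
\label{Hs}
\end{equation}
The correction $\hat W_b$ is a symmetrized polynomial of bounded degree in the
scaled spins, even under $(\hat y_1,\hat y_2)\to-(\hat y_1,\hat y_2)$. Its
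real coefficients form a vector $b=O(\eta)$. For bounded $\tau$, the reduction
has a vanishing error in two cases.
\begin{itemize}
\item[(a)] $N\eta\to0$, and the initial state is $\Ket{\Psi_0}$.
\item[(b)] $M\ge5$ is prime, $q'=0$, $\eta=O(N^{-\beta})$ for some $\beta>0$,
and the initial state is $\hat D\Ket{\Psi_0}$.
\end{itemize}

\subsubsection{Mean-field description at large particle number}

Put $\sigma_{1,2}=(1\pm\zeta)/2$ and describe the classical spins by the
canonical pairs $(\theta_\nu,x_\nu)$, with
$z_\nu-iy_\nu=r_\nu e^{i\theta_\nu}$ and $r_\nu=(\sigma_\nu^2-x_\nu^2)^{1/2}$.
The variables
\begin{equation}
\theta=\theta_1,\quad X=x_1+x_2,\qquad \phi=\theta_2-\theta_1-\pi,\quad p=x_2
\end{equation}
are also canonical. Complete vortex exchange is the motion along the circle
$X=p=\phi=0$. For $b=0$, the average over $\theta$ of the bracket in
Eq.~(\ref{Hs}) is
\begin{equation}
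K=r_1^2+r_2^2-4r_1r_2\cos\phi
={\rm const}+a_1x_1^2+a_2x_2^2+2\sigma_1\sigma_2\phi^2+\dots,
\label{K}
\end{equation}
where $a_1=(1-3\zeta)/(1+\zeta)$ and $a_2=(1+3\zeta)/(1-\zeta)$. Since
$a_1+a_2=(2+6\zeta^2)/(1-\zeta^2)>0$, for each small $X$ the function $K$ has
a nondegenerate local minimum in $(p,\phi)$. Let $K_0(X)$ be its value and
$\omega(X)=(K_{pp}K_{\phi\phi})^{1/2}$ the frequency of small oscillations
about it. Both are even in $X$. Minimizing the quadratic form gives
\begin{equation}
\chi(\zeta)\equiv K_0''(0)=\frac{2a_1a_2}{a_1+a_2}
=\frac{1-9\zeta^2}{1+3\zeta^2}.
\label{chi}
\end{equation}
This coefficient converts the quantum fluctuations of $X$ into a spread of
tunneling frequencies. It has opposite signs in configurations A ($\chi=-2$)
and B ($\chi=1$), and it vanishes at $\zeta=1/3$. There the mean field on the
majority vortex, which is proportional to $z_1+2z_2$, is zero throughout the
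exchange.

At $\zeta=1/3$ one has $a_1=0$, so the minimum lies at $\phi=0$, $p=O(X^3)$,
and the next terms can be evaluated at $p=0$. With $r_2=1/3$ and
$r_1=(4/9-X^2)^{1/2}$ we find $K_{pp}=6-9X^2/4+O(X^4)$ and
$K_{\phi\phi}=8/9-X^2+O(X^4)$, and
\begin{equation}
K_0={\rm const}+\frac9{16}X^4+O(X^6),\qquad
\omega=\frac4{\sqrt3}-\sqrt3\,X^2+O(X^4),\qquad \chi'(1/3)=-\frac92 .
\label{magic}
\end{equation}

\section{Fractional-vortex dynamics at long times}
\label{sec3}

We first state the results. The number $\Omega=1+O(\Lambda)$ does not depend
on time, and $\asymp$ means that the ratio of the two sides stays between
positive constants for large $N$.

\medskip\noindent{\bf Result 1 (weak interaction).}
{\it Let $N\eta\to0$, $N\Lambda^2\to0$ and $\alpha_1=\alpha_2=0$. If $|\zeta|$
stays away from $1$ and $N|\chi(\zeta)|\to\infty$, then, uniformly for bounded
$\chi\cN\tau$,
\begin{equation}
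A_\nu=e^{-i\Omega\tilde t}e^{-(\chi\cN\tau)^2/2}+o(1),\qquad
\frac{t_c}{t_R}=\frac{2\sqrt{2\ln2}}{\pi}\,
\frac{\sqrt N}{\Lambda|\chi|}\,[1+o(1)].
\label{gauss}
\end{equation}
The same holds for $A_1$ in configuration A, with $\chi=-2$. If instead
$d=N_1-2N_2-1$ is fixed, then $A_\nu=e^{-i\Omega\tilde t}F_d(\tau)+o(1)$
uniformly for bounded $\tau$, where
\begin{equation}
F_d(\tau)=\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\,
e^{i\tau[9\xi^3/4-(2\sqrt3+3d)\xi]}\;
\Gamma\big(e^{-4\sqrt3\,i\tau\xi},\xi\big),
\label{F}
\end{equation}
\begin{equation}
\Gamma(v,\xi)=\sqrt{\frac{1-\rho^2}{1-\rho^2v^2}}\,
\exp\Big[-\frac{(1-\rho)(1-v)\xi^2}{8(1+\rho v)}\Big],\qquad\rho=2-\sqrt3 .
\label{Gamma}
\end{equation}
In this case $t_c/t_R\asymp N^{3/2}/\Lambda$. For $d=0$ and large $N$, $t_c$
is more than $N/7$ times that of configuration B, and more than $2N/7$ times
that of configuration A.}

\medskip\noindent{\bf Result 2 (fixed interaction parameter).}
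{\it There are $\Lambda_0>0$ and smooth functions $\zeta_*(g)=1/3+O(g^2)$ and
$\alpha_\nu(g)=O(g)$ with the following property. Fix $0<\Lambda<\Lambda_0$,
let $J/(NJ_\perp)\to\infty$, and prepare the state (\ref{init}) with angles
$\alpha_\nu(g)$ and $\zeta=\zeta_*(g)+O(1/N)$. Then, for a constant $C$ and
bounded $\tau$,
\begin{equation}
|A_\nu(t)|\ge\frac34-C\tau-o(1),\qquad
\frac{t_c}{t_R}\asymp\frac{N^{3/2}}\Lambda .
\label{long}
\end{equation}
For the same Hamiltonian, configurations A and B have
$t_c/t_R\asymp N^{1/2}/\Lambda$.}

\medskip\noindent{\bf Result 3 (moderate intra-ring hopping).}
{\it Let $M\ge5$ be prime, $q'=0$ and $0<\Lambda<\Lambda_0$. Suppose only that
$J/J_\perp\ge N^\beta$ for some $\beta>0$. Then Eq.~(\ref{long}) holds for the
dressed state $\hat D\Ket{\Psi_0}$, with suitable $\zeta=\zeta_*(g)+o(1)$ and
$\alpha_\nu=\alpha_\nu(g)+o(1)$.}

\subsection{Many-body envelope of the oscillations}
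\label{envelope}

All three results follow from one formula, which is proved in
Appendix~\ref{appB}. Let $|\zeta|$ stay away from $1$ and let
$\delta=|g|+|b|+|E|$ be small. The classical Hamiltonian $\sH$ of
Eq.~(\ref{Hs}) has a unique periodic orbit of energy $-E$ that winds once near
the circle $X=p=\phi=0$. After a canonical transformation this orbit is
$Y=p=\phi=0$, where $Y=X-\bar X$ for a constant $\bar X$, and
\begin{equation}
\sH=-X+g\,[f(Y,I)+O_6],\qquad I=(p^2+\phi^2)/2 .
\label{nf}
\end{equation}
Here $O_k$ is a smooth function that vanishes to order $k$ on the orbit, and
$f$ is a polynomial of degree at most five in $(Y,p,\phi)$. Everything depends
smoothly on $(g,b,\zeta,E)$, also through $g=0$. For $g=b=0$, up to terms
$O_6$,
\begin{equation}
f=K_0(E+Y)+\omega(E+Y)\,I+O(I^2).
\label{f0}
\end{equation}
Subscripts on $f$ will denote derivatives at $Y=I=0$. The frequency of the
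orbit is $\Omega=1-gf_Y$.

Suppose that the state (\ref{init}) is centered within $o(\sqrt h)$ of the
point $\theta=0$ of the orbit. Then, uniformly for bounded $\tau$,
\begin{equation}
A_\nu=e^{-i\Omega\tilde t}\sum_{\xi,n}P(\xi,n)\,e^{i\tau\Theta(\xi,n)}
+O(\delta)+o(1),
\label{master}
\end{equation}
\begin{equation}
\Theta=\cN f_{YY}\,\xi+\sqrt\cN\Big[\frac{f_{YYY}}2\xi^2+f_{YI}(2n+1)\Big]
+\frac{f_{YYYY}}6\xi^3+f_{YYI}(2n+1)\xi .
\label{Theta}
\end{equation}
The weight $P$ is the joint distribution of $\xi=\sqrt\cN(Y+h/2)$ and of the
oscillator number $n$, defined by $I=h(n+1/2)$, in the transformed initial
state. That state is a Gaussian wave packet. As $N\to\infty$, $P$ is described
by densities $P_n(\xi)$ that depend continuously on the parameters. The sum
over $\xi$ can therefore be replaced by an integral whenever the coefficients
of the $\xi$-dependent terms of $\tau\Theta$ are bounded. For configuration A
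the same formulas hold without the variables $(p,\phi)$, and with
$K_0={\rm const}-X^2$.

Two symmetries will be useful. First, $(\theta,\phi)\to(-\theta,-\phi)$
preserves $\sH$ and reverses time. By uniqueness, the orbit has $\phi=0$ at
$\theta=0$ in the original coordinates. Up to $O(h)$, this point is the center
of the state (\ref{init}) with $\sigma_\nu\sin2\alpha_\nu=x_\nu$.

Second, for $b=0$ the map $(\theta_\nu,x_\nu)\to(-\theta_\nu,-x_\nu)$ takes
$\sH$ with coupling $g$ to $-\sH$ with coupling $-g$. Hence
$\Omega(E,g)=\Omega(-E,-g)$. By Eq.~(\ref{nf}), the neighboring periodic
orbits differ by $O(Y^5)$ from circles $Y={\rm const}$, $I=0$. To this
accuracy $dE=\Omega\,dY$ along the family, so that
\begin{equation}
gf_{YY}=-\Omega\,\partial_E\Omega,\qquad
gf_{YYY}=-(\Omega\,\partial_E)^2\Omega .
\label{parity}
\end{equation}
Thus $f_{YY}$ is even and $f_{YYY}$ is odd under $(E,g)\to(-E,-g)$.

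\subsection{Weak interaction and the magic imbalance}

To prove Result 1 we choose $E=0$. The state with $\alpha_\nu=0$ lies within
$O(g+\eta)=o(\sqrt h)$ of the orbit, so Eq.~(\ref{master}) applies with
$\delta\to0$. Equations (\ref{f0}) and (\ref{parity}), together with the
evenness of $K_0$ and $\omega$, give
\begin{equation}
f_{YY}=\chi(\zeta)+O(g^2+\eta),\qquad f_{YYY},\,f_{YI}=O(g+\eta).
\end{equation}
The first term of $\Theta$ is therefore $[\cN\chi+o(1)]\xi$, and the term with
$\sqrt\cN$ tends to zero. At $\delta=0$ the canonical transformation preserves
$X$. In the initial state $x_1$ and $x_2$ are independent centered binomial
variables, with variances asymptotic to $\sigma_\nu/\cN$, so $\xi$ becomes a
standard normal variable. If $N|\chi|\to\infty$ and $\chi\cN\tau$ is bounded,
then $\tau\to0$ and only the first term of $\tau\Theta$ survives. This gives
Eq.~(\ref{gauss}).

For fixed $d$ we have $\zeta=1/3+2d/(3\cN)$. By Eq.~(\ref{magic}),
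$\cN\chi\to-3d$ and
\begin{equation}
\Theta\to\frac94\xi^3-\Big[4\sqrt3\Big(n+\frac12\Big)+3d\Big]\xi .
\label{limit}
\end{equation}
It remains to find the distribution of $n$. The quadratic part of $K$ is now
$3p^2+4\phi^2/9$, and in its ground state $\sqrt\cN p$ has variance
$2/(3\sqrt3)$. In the initial state, at given $\xi$, the variable
$\sqrt\cN p$ has a real Gaussian wave function with mean $\sigma_2\xi=\xi/3$
and variance $\sigma_1\sigma_2=2/9$. In oscillator units this wave function is
\begin{equation}
\psi_\xi(Q)=(\sqrt3/\pi)^{1/4}e^{-\sqrt3(Q-Q_0)^2/2},\qquad
Q_0^2=\frac{\xi^2}{4\sqrt3}.
\end{equation}
We integrate $\psi_\xi(Q)\psi_\xi(Q')$ against Mehler's kernel,
\begin{equation}
\sum_nv^n\langle Q|n\rangle\langle n|Q'\rangle=
\frac{1}{\sqrt{\pi(1-v^2)}}
\exp\Big[-\frac{1-v}{1+v}\frac{(Q+Q')^2}4-\frac{1+v}{1-v}\frac{(Q-Q')^2}4\Big].
\end{equation}
The integrals over $Q\pm Q'$ separate and give
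$\sum_nv^n|\langle n|\psi_\xi\rangle|^2=\Gamma(v,\xi)$, first for $|v|<1$ and
then, by continuity, for $|v|=1$. With Eq.~(\ref{limit}) this proves
Eq.~(\ref{F}).

The function $F_d$ is real, by the symmetry $\xi\to-\xi$. Differentiating
$\Gamma$ shows that, at given $\xi$, the variable $4\sqrt3(n+1/2)$ has mean
$4+\xi^2/2$ and variance $8+2\xi^2$. Therefore
\begin{equation}
\langle\Theta^2\rangle=\Big\langle\Big[\frac74\xi^3-(4+3d)\xi\Big]^2
+8\xi^2+2\xi^4\Big\rangle=\Big(3d-\frac54\Big)^2+\frac{259}8 ,
\end{equation}
and $F_d\ge1-\langle\Theta^2\rangle\tau^2/2$. In particular
\begin{equation}
F_0(\tau)\ge1-17\tau^2 .
\end{equation}
The amplitude $1/2$ is thus not reached before $\tau=1/\sqrt{34}-o(1)$. In
configuration B it is reached at $\tau\simeq\sqrt{2\ln2}/\cN$, and in A at
half that value. The stated gains follow from $\sqrt{68\ln2}<7$.

For the upper bound on $t_c$ we use van der Corput's lemma~\cite{stein}: if
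$|\Theta'''|\ge c>0$, the integral of $e^{i\tau\Theta}$ over any interval is
$O((c\tau)^{-1/3})$. Truncating the sum over $n$ and approximating each $P_n$
by step functions, we obtain
\begin{equation}
\sum_n\Big|\int P_n(\xi)\,e^{i\tau\Theta(\xi,n)}d\xi\Big|\longrightarrow0
\quad{\rm as}\quad\tau\to\infty .
\label{vdc}
\end{equation}
This limit is uniform in the coefficients of $\Theta$ below the cubic one. It
completes the proof of Result 1.

\subsection{Fixed interaction parameter}

At fixed $\Lambda$ the terms of $\Theta$ with $f_{YY}$ and $f_{YYY}$ must both
be removed. We adjust $\zeta$ and $E$ for this purpose. At $g=b=E=0$ and
$\zeta=1/3$ both coefficients vanish, and Eqs.~(\ref{magic}) and (\ref{f0})
give
\begin{equation}
\frac{\partial(f_{YY},f_{YYY})}{\partial(\zeta,E)}=
\begin{pmatrix}-9/2&0\\0&27/2\end{pmatrix}.
\end{equation}
By the implicit function theorem there are unique smooth functions
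$\zeta_*(g,b)$ and $E_*(g,b)$ on which $f_{YY}=f_{YYY}=0$. The parity found in
Eq.~(\ref{parity}) makes $\zeta_*(g)\equiv\zeta_*(g,0)$ even in $g$. We define
$\alpha_\nu(g)$ by the point $\theta=0$ of the corresponding orbit for $b=0$.

In Result 2 we have $b=o(1/N)$ and $\zeta-\zeta_*=O(1/N)$. With $E=E_*(g,0)$,
the state is centered within $O(h)$ of the orbit, $\cN f_{YY}$ is bounded, and
$\sqrt\cN f_{YYY}\to0$. The term $\sqrt\cN f_{YI}(2n+1)$ may be large. It does
not depend on $\xi$, however, so it only produces beats between different $n$.
These cannot remove the signal, because $n=0$ dominates. At $\delta=0$ its
weight is
\begin{equation}
w_0=\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\,\Gamma(0,\xi)
=2\sqrt{\frac{1-\rho^2}{5-\rho}}>0.88 ,
\end{equation}
and by continuity $w_0>0.88$ for small $\Lambda$. The term $n=0$ of
Eq.~(\ref{master}) has modulus at least $w_0-C\tau$, and the others add up to
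at most $1-w_0$. Hence
\begin{equation}
|A_\nu|\ge0.76-C\tau-O(\Lambda)-o(1),
\end{equation}
which gives the first part of Eq.~(\ref{long}) if $\Lambda_0$ is small. Since
$f_{YYYY}$ stays close to $27/2$, Eq.~(\ref{vdc}) provides a fixed $\tau$ at
which the sum in Eq.~(\ref{master}) has modulus below $1/4$ for all large $N$.
Together these bounds give $t_c/t_R\asymp N^{3/2}/\Lambda$.

For comparison, configuration B starts on the surface $x_1=x_2$, $\phi=0$,
which is invariant for $\zeta=b=0$. Its trajectory is closed, and by
uniqueness it is the periodic orbit with some $E=O(g)$. The correction
$b=o(h)$ displaces this orbit by $o(h)$. Configuration A has one degree of
freedom and also starts on a periodic orbit. In both cases
$f_{YY}=\chi+O(\Lambda)\neq0$. For bounded $\cN\tau$, Eq.~(\ref{master}) is
then a Gaussian in $\cN\tau$ up to $O(\Lambda)+o(1)$, so that
$t_c/t_R\asymp N^{1/2}/\Lambda$. This proves Result 2.

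In Result 3 we have $\eta=O(N^{-\beta})$, and case (b) of the reduction
applies. The vector $b$ depends on $\zeta$ through a polynomial with
coefficients $O(\eta)$. The map $\zeta\mapsto\zeta_*(g,b(\zeta))$ is thus a
contraction for large $N$. We choose $N_1$ so that $\zeta$ is within $O(1/N)$
of its fixed point, and we center the state on the orbit with $E=E_*(g,b)$.
Again $f_{YY}$ and $f_{YYY}$ are $O(1/N)$, and the proof of Eq.~(\ref{long})
is unchanged.

\section{Conclusions and discussion}
\label{sec4}

At large $N$ the lifetime of vortex tunneling depends strongly on the initial
configuration. The two configurations of Ref.~\cite{escriva} have coherence
times of the same order, but their frequency dispersions have opposite signs.
Between them, at a population ratio of $2:1$, the number of coherent transfers
rises from order $N^{1/2}/\Lambda$ to order $N^{3/2}/\Lambda$. In the regime
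of Result 1, the only change to the original protocol is the number of atoms
loaded into each ring.

The full gain requires control of $N_1-2N_2$ to within a few atoms, but it
degrades gradually. For $1\ll|d|\ll N$, Eq.~(\ref{gauss}) applies with
$\cN\chi\simeq-3d$ and gives $t_c/t_R\asymp N^{3/2}/(\Lambda|d|)$. A loading
error of shot-noise size, $|d|\sim\sqrt N$, still leaves a gain of order
$\sqrt N$.

The results are asymptotic, and we have not computed $\Lambda_0$ or the
constants in the error terms. For configuration A with $N=6$, $M=3$ and
$U/J_\perp=0.1$, Eq.~(\ref{gauss}) gives $t_c\approx11\,t_R$, close to the
value of about $10\,t_R$ reported in Ref.~\cite{escriva}. The factor $N/7$
suggests that many more atoms are needed for the magic imbalance to stand out.
Our proofs also require $\eta\to0$. If $\Lambda$ and $J/J_\perp$ are both held
fixed as $N\to\infty$, other charges can acquire a finite fraction of the
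atoms, and we leave open whether the $N^{3/2}$ law survives in that limit.

\appendix

\section{Elimination of the other vortex charges}
\label{appA}

We use a Schrieffer-Wolff transformation~\cite{sw} and keep track of the
powers of $N$. Let $\mathcal C_r$ be the class of operators
$\sum_{m=1}^rN^{1-m}\hat B_m$, where $\hat B_m$ is a normal-ordered $m$-body
operator, invariant under lattice translations and ring exchange, with bounded
real coefficients in the modes $\hat\Psi_{k,j}$. These operators have norm
$O(N)$ on $N$ particles. Every term of a commutator contains a Wick
contraction, so $[\mathcal C_r,\mathcal C_s]\subset\mathcal C_{r+s-1}$. We
write $\hat{\cal H}/J=\hat H_0+\eta\hat V$, where $\hat H_0$ contains both
hoppings and $\hat V\in\mathcal C_2$.

Consider an $m$-body monomial $\hat B$ in the modes
$(\hat\Psi_{k,\uparrow}\pm\hat\Psi_{k,\downarrow})/\sqrt2$. It satisfies
$J[\hat H_0,\hat B]=(\Delta+2\ell J_\perp)\hat B$. Here $\Delta$ is the change
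of the intra-ring kinetic energy, $|\ell|\le m$, and $\ell$ is even by the
ring-exchange symmetry. We call the monomial elastic if $\Delta=0$. For the
other monomials, assumption (ii) keeps $|\Delta+2\ell J_\perp|/J$ away from
zero when $m\le4$. If $J_\perp/J\to0$, this holds for every fixed $m$.

At order $\eta^s$ we can therefore cancel the inelastic terms by conjugating
with $\exp(\eta^s\hat G_s)$, where $\hat G_s\in\mathcal C_{s+1}$ is
anti-Hermitian and $[\hat H_0,\hat G_s]$ is minus those terms. Let $\hat D$ be
the product of these unitaries for $s=1,\dots,R$. Taylor's formula with
integral remainder gives
\begin{equation}
\hat D^\dagger\hat{\cal H}\hat D/J=\hat H_0+\sum_{s=1}^R\eta^s\hat Z_s
+O(N\eta^{R+1})
\label{SW}
\end{equation}
in operator norm, with $\hat Z_s\in\mathcal C_{s+1}$ elastic. Also
$\|\hat D-1\|=O(N\eta)$, and conjugation by $\hat D$ changes a one-body
operator with bounded coefficients by $O(N\eta)$.

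A monomial that acts on $\cS$ annihilates only atoms of charges $q,q'$. Let
$c$ be the number of atoms that it creates with other charges. If it is
elastic and $c=0$, it preserves $\cS$, because $\epsilon_q\ne\epsilon_{q'}$.
If $c>0$, its contribution to $\hat Z_s$ has norm $O(N^{1-c/2})$ on $\cS$,
because the other modes are empty. We now find the possible values of $c$.

For $m=1$, translation invariance gives $c=0$. For $m=2$, write the collision
as $(k_1,k_2)\to(k_3,k_4)$, with representatives such that $k_1+k_2=k_3+k_4$.
It is elastic if
\begin{equation}
\cos\frac{\pi(k_1+k_2)}M\Big[\cos\frac{\pi(k_1-k_2)}M
-\cos\frac{\pi(k_3-k_4)}M\Big]=0 .
\end{equation}
The first factor is nonzero by assumption (i). The second vanishes only if the
outgoing charges are the incoming ones. Hence $c=0$, and $\hat Z_1$ preserves
$\cS$, where it gives Eq.~(\ref{proj}).

For an odd prime $M$ and any $m$, let $\mu_k$ be the change in the number of
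atoms of charge $k$. Elasticity means $\sum_k(\mu_k+\mu_{-k})e^{2\pi ik/M}=0$.
The polynomial $1+x+\dots+x^{M-1}$ is irreducible, so $\mu_k+\mu_{-k}$ does
not depend on $k$. Since $\sum_k\mu_k=0$,
\begin{equation}
\mu_k+\mu_{-k}=0\quad\hbox{for all }k.
\label{prime}
\end{equation}

For $m=3$ we claim that $c=0$ or $c=3$. If $c\le2$, some outgoing charge is
$q$ or $q'$. If that charge is also incoming, we cancel it, and the two-body
case gives $c=0$. Otherwise the process is $(k,k,k)\to(k',k_3,k_4)$ with
$\{k,k'\}=\{q,q'\}$. For odd prime $M$ this contradicts Eq.~(\ref{prime}). It
remains to treat $\{q,q'\}=\{1,0\}$ with $M\ge6$. The case $k=0$ is impossible
because $\epsilon_0$ is the unique band minimum. The case $k=1$ requires
$3\cos(2\pi/M)-1\le2\cos(3\pi/M)$. But with $u=\cos(\pi/M)$ the left side
exceeds the right side by $2(1-u)(4u^2+u-2)>0$. This proves the claim.

Let $\hat H_{\cS}$ be the projection on $\cS$ of $J$ times the explicit terms
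of Eq.~(\ref{SW}), and let $c_s$ be a lower bound on the positive values of
$c$ in $\hat Z_s$. Since $Jt=O(\tau N^{3/2}/\eta)$, Duhamel's formula gives
\begin{equation}
\big\|e^{-i\hat{\cal H}t}\hat D\Psi_0-\hat De^{-i\hat H_{\cS}t}\Psi_0\big\|
\le C\tau\Big[\sum_{s=2}^R\eta^{s-1}N^{(5-c_s)/2}+\eta^RN^{5/2}\Big].
\end{equation}
In case (a) we take $R=3$, $c_2=3$ and $c_3=1$. The bracket is
$N\eta+(N\eta)^2+\eta^3N^{5/2}\to0$, and $\|\hat D-1\|\to0$. In case (b),
Eq.~(\ref{prime}) allows only the transfer of $c$ atoms from $q$ to $-q$.
Quasimomentum conservation requires $2qc\equiv0$ modulo $M$, so $c_s=M\ge5$
for all $s$. The bracket then tends to zero if $R>5/(2\beta)$, and $\hat D$
changes $A_\nu$ only by $O(\eta)$.

Finally, the projection of $\hat Z_s/N$ on $\cS$ is a real symmetric matrix
and a polynomial with bounded coefficients in $\zeta$ and
$h\hat{\mathbf S}_\nu$. Expanding it in symmetrized monomials and rescaling as
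in Eq.~(\ref{scales}) gives Eq.~(\ref{Hs}) up to a constant, with the stated
properties of $\hat W_b$.

\section{Derivation of the envelope formula}
\label{appB}

The normal form has to be uniform as $g\to0$, where the frequency of the
$(p,\phi)$ oscillations vanishes. We therefore give its construction.

\subsubsection{Classical normal form}

On the energy surface, $X=E+O(g)$ and $\dot\theta=-1+O(g)$. During one turn
$(p,\phi)$ changes by $2\pi g\,[(-K_\phi,K_p)+O(|g|+|b|)]$, evaluated at
$X=E$. The bracket is smooth in all parameters and has a nondegenerate zero at
$g=b=0$. The implicit function theorem gives the periodic orbit
$(X_*,p_*,\phi_*)(\theta)$, which does not depend on $\theta$ when $g=0$.

We now apply a sequence of Hamiltonian flows. Each generator $G$ is smooth in
the parameters, is independent of $\theta$ at $g=0$, and is cut off away from
the orbit by a function of $(X,p,\phi)$. Since
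$\{X,G\}=-\partial_\theta G=O(g)$, the Hamiltonian keeps the form
$-X+g\times({\rm smooth})$.

(1) The flow of $\phi_*(\theta)p-p_*(\theta)\phi+\gamma(\theta)$ translates
$(p,\phi)$ by $(p_*,\phi_*)$, and $\gamma$ adds $-\gamma'(\theta)$ to the
shift of $X$. A periodic $\gamma$ and a constant $\bar X$ can thus be chosen
so that the orbit becomes $Y=p=\phi=0$. Then
$\sH={\rm const}-v(\theta)Y+gO_2$, with $v=1+O(g)$.

(2) A reparametrization $\theta\to\theta+O(g)$ that fixes $\theta=0$ turns $v$
into a constant $\Omega$. It has a time-dependent generator linear in $Y$.

(3) The part of $\sH$ that is quadratic in $(p,\phi)$ defines a periodic
linear system with fundamental matrix $1+O(g)$. Taking logarithms gives its
Floquet decomposition $e^{gB_1(\theta)}e^{gB_0\theta}$, with smooth
Hamiltonian matrices $B_0$ and $B_1$, the latter periodic. A quadratic
generator of order $g$ removes the periodic factor. The remaining constant
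quadratic form, divided by $g$, is close to that of $K$ and hence positive. A
constant linear map brings it to $\omega_0I$ with $\omega_0>0$.

(4) On the monomial $e^{im\theta}Y^a(p+i\phi)^r(p-i\phi)^s$, the operator
$\{-\Omega Y+g\omega_0I,\cdot\}$ acts as multiplication by
\begin{equation}
i\,[m\Omega-g\omega_0(r-s)].
\label{div}
\end{equation}
For $r+s\le5$, $m\ne0$ and small $g$, its modulus is at least $|m|/2$. For
$m=0$ and $r\neq s$, its factor $g$ cancels the factor $g$ of the term to be
removed. All terms except those with $m=0$ and $r=s$ can therefore be removed
by generators of the required kind. At degree two we first remove the terms
$Yp$ and $Y\phi$, which alters only the term $Y^2$ and higher degrees. We then
remove the $\theta$ dependence of the term $Y^2$. After that we treat degrees
three, four and five in turn; apart from the intended cancellation, each of
these steps alters only higher degrees. This gives Eq.~(\ref{nf}).

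At $g=0$ all these flows preserve $X$ and commute with translations of
$\theta$. The first-order change of $X$ in $g$ is an integral of $\theta$
derivatives along them, so it has zero $\theta$ average. For $g=b=0$,
averaging the coefficient of $g$ in Eq.~(\ref{nf}) thus shows that $f+O_6$ is
$K$ composed, at each $X$, with an area-preserving map of $(p,\phi)$. Such a
map preserves the minimum value and the Hessian determinant at the minimum.
This proves Eq.~(\ref{f0}).

\subsubsection{Quantization}

We represent the eigenstate of $\hat S^x_{1,2}$ with eigenvalues $m_{1,2}$ by
$e^{i(m_1\theta_1+m_2\theta_2)}$, in the space of periodic or antiperiodic
functions on the torus. Then $\hat x_\nu=-ih\partial_{\theta_\nu}$. The Weyl
operator $\Op(r_\nu e^{i\theta_\nu})$ has matrix elements
$[\sigma_\nu^2-h^2(m_\nu+1/2)^2]^{1/2}$. Since $\sigma_\nu=h(N_\nu+1)/2$, these
are exactly those of $h\hat S_\nu^+$. In the interaction we cut off the spin
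components smoothly outside $|x_\nu|\le\sigma_\nu/2$; this is undone below.
Symmetrized products have Weyl symbols with expansions in even powers of $h$.

We use three standard facts. They hold uniformly for bounded families of
smooth symbols that are periodic in the angles and compactly supported in
$x_\nu$.
\begin{itemize}
\item Weyl operators are bounded uniformly in $h$. Their products obey the
Moyal expansion to any order, with remainders bounded in operator
norm~\cite{zworski}.
\item If $ih\partial_s\hat T_s=\Op(G_s)\hat T_s$, with $\hat T_0=1$ and $G_s$
real, then
$\hat T_1^\dagger\Op(B)\hat T_1=\Op(B\circ\kappa+h^2B_2)+O(h^4)$. Here $\kappa$
is the classical flow and $B_2$ is a symbol of the same class (Egorov's
theorem)~\cite{zworski,bouzouina}.
\item Up to a phase and an error $O(\sqrt h)$ in norm, $\hat T_1$ maps a
Gaussian packet of width $\sqrt h$ to the Gaussian packet determined by
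$\kappa$ and its linearization~\cite{combescure}.
\end{itemize}

Let $\hat T$ quantize steps (1)--(4). The identity
$[\hat X,\Op(G)]=-ih\,\Op(\partial_\theta G)$ is exact, so all corrections to
the transformed Hamiltonian keep the factor $g$. Its symbol is
$-X+g[f+O_6+h^2B_2+O(h^4)]$. One more conjugation, with a generator $h^2G$,
adds $h^2\{\sH,G\}+gO(h^4)$. By Eq.~(\ref{div}), applied first at degree zero
and then at degree one, we can choose $G$ so that $B_2$ becomes
$c_0+c_1Y+O_2$, with constant $c_0,c_1$. We include this step in $\hat T$ and
absorb the difference $\Op(I^2)-\hat I^2=h^2/4$ into $c_0$ and $c_1$. Near the
orbit,
\begin{equation}
\hat T^\dagger\hat\sH\hat T=-\hat X+g\big[f(\hat Y,\hat I)
+h^2(c_0+c_1\hat Y)\big]+g\big[\Op(O_6+h^2O_2)+O(h^4)\big].
\label{qnf}
\end{equation}

\subsubsection{Long-time estimate}

By Stirling's formula, the binomial amplitudes of $\Psi_0$ agree with a
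Gaussian packet up to $o(1)$ in norm. Moving its center by $o(\sqrt h)$
changes it by $o(1)$, apart from a phase. Hence $\hat T^\dagger\Psi_0$ is, up
to $o(1)$, a Gaussian packet at $Y=\theta=p=\phi=0$, whose shape is continuous
in the parameters. We expand it in the eigenstates $\Ket{Y,n}$ of $\hat Y$ and
$\hat I$, with amplitudes $u(Y,n)$, and set $P=|u|^2$. The Hermite functions
are cut off smoothly in $\phi$, at a cost smaller than any power of $h$.

We keep only $|\xi|\le n_0$ and $n\le n_0$. The discarded norm is arbitrarily
small for large $n_0$, uniformly for small $h$, and it does not grow in time.
On the span of the retained states, each factor $\hat Y$, $\hat p$ or
$\hat\phi$ contributes $O(\sqrt h)$. Factoring a symbol $O_k$ into monomials
and using the Moyal expansion inductively shows that $\Op(O_k)$ has norm
$O(h^{k/2})$ there. The last bracket of Eq.~(\ref{qnf}) is therefore $O(h^3)$.
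The other terms are diagonal, with eigenvalues $\mathcal E(Y,n)$, and preserve
the span. By Duhamel's formula, evolving with these terms alone makes an error
\begin{equation}
O(gh^3\,\tilde t/h)=O(\tau\sqrt h).
\label{err}
\end{equation}

By Egorov's theorem and the same estimate, the approximate solution,
transformed back by $\hat T$, has norm $O(h^3)$ outside
$|x_\nu|\le\sigma_\nu/8$ at all times. We project it on
$|x_\nu|\le\sigma_\nu/4$, where the cut-off and the true Hamiltonians agree.
This projection commutes with $\hat X$, and the interaction changes $m_\nu$ by
a bounded amount. The additional error is therefore also of the size
(\ref{err}), and the cutoff is removed.

On the orbit, the transformed symbols of $h\hat S_1^+/\sigma_1$ and
$-h\hat S_2^+/\sigma_2$ both equal $e^{i\theta}+O(\delta)$. The operator
$e^{i\theta}$ raises $Y$ by $h$, so
\begin{equation}
A_\nu=\sum_{Y,n}u^*(Y+h,n)\,u(Y,n)\,
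e^{i\tilde t[\mathcal E(Y+h,n)-\mathcal E(Y,n)]/h}+O(\delta)+o(1),
\end{equation}
apart from the truncation error. The amplitudes vary with $Y$ on the scale
$\sqrt h$, so their product can be replaced by $P$. Moreover,
\begin{equation}
\frac{\mathcal E(Y+h,n)-\mathcal E(Y,n)}h
=-1+g\,\partial_Yf\Big(\frac\xi{\sqrt\cN},\frac{2n+1}\cN\Big)+O(gh^2)
=-\Omega+\frac{g\,\Theta(\xi,n)}{\cN^{3/2}}+O(gh^2).
\end{equation}
The last term changes the phase by $O(\tau\sqrt h)$. Letting first
$N\to\infty$ and then $n_0\to\infty$ proves Eq.~(\ref{master}). For
configuration A the argument is the same with the variables $(p,\phi)$
omitted.

\end{document}
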